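# Sharp Phase Transition and Edge Order in Topological QED₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological Schwinger model couples a Su–Schrieffer–Heeger (SSH) chain to a dynamical U(1) gauge field. Its phase diagram has been inferred from semiclassical bosonization and from numerics with Z_N links. We derive it rigorously for the particle-hole symmetric lattice model, with untruncated links. For each dimerization there is a single critical gauge coupling g_c. Above g_c the open chain is uniformly gapped. Below it the two lowest levels are exponentially close, and the electric field throughout the sample is correlated with the edge charges. We show that g_c is nonzero exactly when the free chain is topological, and that it is at least linear in the dimerization, up to logarithms. The same theorem establishes the Aoki phase of the Hamiltonian Schwinger model with Wilson fermions. The proof rests on a random-cluster representation of the electric field.

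---

Symmetry-protected topological (SPT) phases are recognized by their boundary modes. When these modes are charged under a dynamical gauge field, they also act as sources. In one dimension the field of a source does not decay, so an edge mode acts on the whole sample. Whether the edge physics survives is then a non-perturbative question.

Magnifico *et al.* [1] posed this question by gauging the SSH chain. Their bosonization analysis shows that the edge occupations shift the vacuum angle θ. At θ = π they predicted SPT, confined and fermion-condensate phases, separated by two lines that are linear in the coupling. They supported this picture with simulations of Z_N models [1,2]. The condensate is the ordered phase of Coleman [3], whose boundary has been located numerically [4]. For Wilson fermions, Creutz and Horváth traced Aoki's parity-broken phase [5] to surface modes, and Horváth studied it in the Hartree–Fock approximation [6]. Gauged topological chains with discrete groups are treated in Ref. [7]. We know of no proof that the U(1) chain has edge order, or that the order is lost in a single transition.

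In this work we prove both statements. We also identify exactly the dimerizations at which the order occurs, and we bound the critical coupling.

*The model.*— Take sites 1,…,N, with N ≥ 4 even, and let link x join sites x and x+1. The electric field h_x, in units of g, obeys

$$h_x-h_{x-1}=c_x^\dagger c_x-\tfrac12,\qquad h_0=h_N=0. \tag{1}$$

It is an integer on even links and a half-integer on odd links. The Hamiltonian is

$$H=-\sum_{x=1}^{N-1}t_x\,(i\,c_x^\dagger U_xc_{x+1}+{\rm H.c.})+JW,\qquad W=\sum_{x\ {\rm even}}h_x^2+\kappa\sum_{x\ {\rm odd}}h_x^2 . \tag{2}$$

Here U_x raises h_x by one, J = g²a/2 with a the lattice spacing, and t_x equals u on even links and v on odd links. Two cases are of interest:

- The **topological Schwinger model** with dimerization Δ has κ = 1, u = 1/a and v = |1−Δ|/a.
- The **Wilson-fermion Schwinger model**, with mass m and Wilson parameter one, has κ = 0, u = 1/a and v = |m+1/a|. The odd links are then internal to a lattice site [8].

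The neutralizing background in Eq. (1) is uniform. This keeps particle-hole conjugation, C: h → −h, exact at g > 0. The simulations of Refs. [1,2] use a staggered background, which breaks C. The two conventions differ by the mass shift −g²a/8 of Ref. [9] and a shift of θ by π/2. Our results concern the symmetric U(1) model.

Physical states are labelled by profiles h with steps ±1/2, which we call admissible. After the hopping phases are absorbed,

$$H=-\sum_x t_xX_x+JW .$$

The operator X_x exchanges the two allowed values of h_x when h_{x−1} = h_{x+1}, and is zero otherwise. By the Perron–Frobenius theorem there is a unique positive ground state ψ. We write E₀ for its energy, ⟨·⟩ for its expectations and γ_N for the gap.

**Theorem.** *Fix u, v > 0 and κ ∈ [0,1]. The gap γ_N is nondecreasing in J and nonincreasing in N. There is a J_c ∈ [0,∞) with the following properties.*

*(i) If J > J_c, then γ_N ≥ c and 0 ≤ ⟨h_x h_y⟩ ≤ Ce^{−c|x−y|}.*

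*(ii) If 0 < J < J_c, then γ_N ≤ Ce^{−cN} and ⟨h_x h_y⟩ ≥ c for all 0 < x, y < N.*

*(iii) If v ≥ u, then J_c = 0. If v < u and δ = 1 − v/u, then*

$$\frac{c_0\,u\,\delta^2}{\log^7(2/\delta)}\le J_c\le C_0\,\frac{u^2}{v}. \tag{3}$$

*The constants c, C > 0 do not depend on N, x or y. The constants c₀, C₀ > 0 are absolute.*

*Topological phase diagram.*— Gauss' law gives h₁ = c₁†c₁ − 1/2 and h_{N−1} = 1/2 − c_N†c_N. By (ii), the two end charges stay anticorrelated at any length. Moreover, given that the left end is occupied, the mean field on every link is at least 2c. This is a non-perturbative form of the edge-dependent vacuum angle of Ref. [1].

For the topological Schwinger model, the ordered phase exists precisely on the topological interval 0 < Δ < 2. There δ = min(Δ, 2−Δ), and

$$c\,\delta\,[\log(2/\delta)]^{-7/2}\le g_ca\le C\,|1-\Delta|^{-1/2}.$$

At Δ = 1 the end charges are conserved, so the doublet is exact at every g.

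A background θ = π exchanges integer and half-integer links, and hence u and v. The theorem then applies to a chain that ends on integer links. It gives a condensate for Δ < 0 and for Δ > 2, with one transition at each such Δ and none at the other values. Thus the edge-ordered phase at θ = 0 and the condensate at θ = π are the same bulk phase. On the symmetric side the gap never closes, so in this regularization no second critical line divides it.

For Wilson fermions, the electric field orders precisely when −2 < ma < 0 and g < g_c(m). Since the field is odd under parity, this proves the surface-mode scenario of Ref. [6].

*Random-cluster analysis.*— Let h_x(t) be the stationary imaginary-time process of the ground state. Put ξ = |h|, and on even links let η_x(t) be the indicator of ξ_x(t) ≥ 1. On each odd link, mark the times at which h changes sign, and add independent Poisson marks at rate v. A mark is *effective* if both neighboring fields vanish.

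The *open set* consists of the odd lines {x}×ℝ with the effective marks removed, together with the rectangles [x−1,x+1]×{t : η_x(t) = 1}. Its complement in the strip is the *dual set*. We write ↔ for connection in the open set.

A configuration *increases* when ξ grows or marks are removed. Let φ_I be its law for a chain on an interval I with even endpoints, and put φ_N = φ_{[0,N]}.

**Proposition 1.** *Let J ≥ 0.*

*(a) Given ξ and the marks, the signs of h on the open clusters are independent and uniform. Hence ⟨h_x h_y⟩ = φ_N(ξ_x ξ_y 1_{x↔y}), with both points at time zero.*

*(b) The law φ_I is positively associated (FKG) and decreases with J. It dominates the product of the laws on any non-overlapping subintervals.*

*(c) Let V_T be the event that an open path joins times 0 and T. Then γ_N = −lim_{T→∞} T⁻¹ log φ_N(V_T).*

**Proposition 2.** *For J > 0, φ_I increases to a limit φ as I exhausts ℤ. If φ has an unbounded open cluster with positive probability, then almost surely it has no unbounded dual cluster.*

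Let Λ_n(z) be the square of half-side n centered at a point z of an even line. Let A_n(z) be the event that an open path joins Λ₈(z) to ∂Λ_n(z), and let A*_n(z) be the same event for dual paths. Both are taken to be certain for n ≤ 8. Define

$$P_n(J)=\phi(A_n(0)),\qquad P_n^*(J)=\phi_{[-2n,2n]}(A_n^*(0)).$$

**Proposition 3.** *Let J > 0. If P_n(J) → 0, then P_n(J′) decays exponentially for all J′ > J. If P\*_n(J) → 0, then P\*_n(J′) decays exponentially for all 0 < J′ < J.*

**Proposition 4.** *Let v < u. If J > 0 is below the left side of Eq. (3), then φ has an unbounded open cluster with positive probability. If J is above the right side, then φ_N(1 ↔ N−1) → 0.*

The proofs are in Appendices A–D. They adapt several known ideas:

- space-time random clusters for quantum Ising models [10];
- random clusters combined with the absolute value of a field [11];
- the decision-tree approach to sharpness [12,13], recently extended to classical real-valued and confined fields [14].

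The classical theorems do not cover a continuous-time field with hard constraints, in which only J is varied. The main new steps are the representation above, an influence bound that is uniform in the time step, and a spectral criterion for order.

*Proof of the theorem.* Monotonicity of γ_N follows from Proposition 1(b,c). Define J_c = inf{J > 0 : P_n(J) → 0}.

(i) For J > J_c, Proposition 3 gives P_n ≤ Ce^{−cn}. By Proposition 1(b), P_n also bounds every φ_N(A_n(z)). Thus φ_N(V_T) ≤ CNe^{−cT}, and γ_N ≥ c. The event ξ_x ≥ r forces an open segment of length of order r, so ξ_x has exponential tails. Proposition 1(a) and the Cauchy–Schwarz inequality give the decay of correlations.

(ii) Take J < J″ < J_c. At J″ there is no unbounded dual cluster, by Proposition 2. For fixed r we have limsup_n P*_n(J″) ≤ φ(A*_r(0)), so P*_n(J″) → 0. Proposition 3 gives P*_n(J) ≤ Ce^{−cn}.

If V_T fails, a dual path crosses the strip between times 0 and T. It produces an event A*_n with n = ⌊N/5⌋ near the middle line, at one of T+1 integer times. By FKG, φ_N(V_T) ≥ (1−P*_n)^{T+1}. Hence γ_N ≤ Ce^{−cN}.

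For the correlations, let d(z) be the distance from an interior even link z to {0, x, y, N}. Fix a large R, and consider two increasing events:

1. η_z(0) = 1 whenever d(z) ≤ R.
2. A*_{⌊d(z)/2⌋}(z,0) fails whenever d(z) > R.

The first has probability bounded below, by FKG and comparison with chains of length four. The second has probability at least 1/2 when R is large.

A dual curve separating (x,0) from (y,0) crosses the segment between them at some z. It then surrounds one of the two points, reaches a boundary, or is unbounded. The two events together exclude all of these cases. By FKG and Proposition 1(a), ⟨h_x h_y⟩ ≥ c.

(iii) At J = 0 the one-particle energies are ± the singular values s₁ ≤ s₂ ≤ … of M = v + uS. Here S is the nilpotent shift of size N/2. If v ≥ u, then ‖M⁻¹‖ ≤ N/(2v). Therefore γ_N(J) ≥ γ_N(0) = 2s₁ ≥ 4v/N. This excludes (ii), so J_c = 0. If v < u, Proposition 4 and (ii) give Eq. (3). ∎

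*Conclusions and outlook.*— In the symmetric topological Schwinger model, the edge order of the SSH chain survives gauging up to a single finite coupling. Below that coupling it is accompanied by spontaneous breaking of C in the bulk.

Three questions remain open. We have not determined the behavior at J_c, which is expected to be of Ising type [2,4]. We have not proved a gap above the doublet in the ordered phase. Finally, the linear law g_c a ∝ δ is proved only as a lower bound with a logarithmic loss.

## Appendix A: Random-cluster representation

### 1. Discretization and monotonicity

Replace e^{−εH} by e^{−εJW} ∏_{even}(1+εuX_x) ∏_{odd}(1+εvX_x). Work on a finite time interval, at whose ends |h| is minimal and the signs are free. An admissible path has weight

$$\nu(h)=\prod_{\rm updates}(\varepsilon t_x)^{|\Delta h_x|}\prod_{\rm steps}e^{-\varepsilon JW}.$$

The Hilbert space is finite-dimensional. Letting ε → 0 and then extending the time interval therefore gives the ground-state process. We prove all inequalities for the discrete weights and pass to this limit at fixed N.

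A weight μ is *log-supermodular* if μ(α∨β)μ(α∧β) ≥ μ(α)μ(β). We use the following standard facts [15]. Such a law is positively associated, and remains so given the values of some coordinates. Its conditional laws increase with those values. Log-supermodularity passes to marginals and to threshold variables.

Every factor of ν, including each constraint, is either a function of one height or a log-concave function of the difference of two. So ν is log-supermodular for small ε, and so is its restriction to h ≥ 0.

At an odd update with both neighbors zero, the weight is 1 for equal signs and εv for opposite signs. Write it as (1−εv)1_{equal} + εv, and call the second term a mark. Attach independent marks of probability εv to the other odd updates, where they have no effect.

Given ξ and the marks ω, the only constraints on the signs are these:

- An even link with ξ ≥ 1 ties together the signs of its two neighbors.
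- An odd link keeps its sign unless it meets an effective mark.

Summing over the signs gives

$$\phi(\xi,\omega)\propto\nu(\xi)\,{\rm Bernoulli}_{\varepsilon v}(\omega)\,2^{k(\xi,\omega)}, \tag{A1}$$

where k is the number of open clusters. This proves Proposition 1(a).

Each bond is open when at least one of a list of conditions holds, each of the form "ξ ≥ 1" or "unmarked". The bond configuration b therefore satisfies

$$b(\alpha\vee\beta)=b(\alpha)\vee b(\beta),\qquad b(\alpha\wedge\beta)\le b(\alpha)\wedge b(\beta).$$

The cluster count is decreasing and supermodular in the bonds. Hence (A1) is log-supermodular.

Since W is increasing, φ_I decreases with J. Conditioning on ξ_x ≡ 0 at an even link lowers the law and splits the chain in two. This proves Proposition 1(b).

### 2. The gap as a connection rate

We first show that the gap is attained by a state that is odd under C. Since ν is log-supermodular in h, the Markov semigroup Q_t of the process preserves increasing functions of h. These functions span all functions. So some increasing F has a nonzero component at the first excited level.

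The limit G of e^{γ_N t}(Q_tF − ⟨F⟩) is then an increasing, nonconstant eigenfunction. The odd eigenfunction G(h) − G(−h) is positive at the highest profile, so it is nonzero.

Let F be such an odd eigenfunction. If V_T fails, flipping all clusters that meet time 0 reverses F(h(0))F(h(T)). Thus

$$e^{-\gamma_NT}\langle F^2\rangle\le\|F\|_\infty^2\,\phi_N(V_T).$$

Conversely, let σ_x be the sign of h_x on an odd link, which has mean zero. Then

$$\phi_N(V_T)\le\sum_{x,y}\langle\sigma_x(0)\sigma_y(T)\rangle\le N^2e^{-\gamma_NT}.$$

This proves Proposition 1(c).

## Appendix B: The infinite chain

### 1. Existence and uniqueness of unbounded clusters

The trial profile (0,½,0,½,…) has energy at most JN/8, and the hopping term is at least −N max(u,v). So the average of ⟨h_x²⟩ over even links is bounded. By monotonicity in I, φ_I(ξ_x²) is bounded uniformly in I and x.

The joint density of r jumps or marks at given times is a matrix element of r operators of norm at most 2max(u,v), separated by contractions. The laws in a fixed box therefore have uniformly integrable densities. Together with monotonicity, this gives convergence on all local events.

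The limit φ is positively associated. It is invariant under time translations, even space translations and both reflections. For decreasing local events A and B, with B shifted far enough in space,

$$\phi(A)\phi(B)\le\phi(A\cap B_{\rm shifted})\le\phi_{[-L,L]}(A)\,\phi_{[-L,L]}(B).$$

Letting L → ∞ shows that φ is mixing in space.

In Eq. (A1), the configuration outside a box affects the dependence of k on the inside by at most the number of odd-line segments in the box. So every admissible configuration inside has a conditional density bounded below by a positive function of local data, uniformly in I. This finite-energy bound passes to φ. It allows two monotone local changes.

1. We can open Λ_r by raising η to 1 on it.
2. We can connect the dual set in Λ_r by replacing ξ with min(ξ,ζ) and adding a mark on each odd line.

In the second change, ζ is an admissible path with random jump times. It is minimal on Λ_r and at least ξ on the boundary of [−L,L]×[−r−1,r+1], and the change is confined to that box. For large L such a path exists with high probability, because sup_{|t|≤r+1} ξ_x(t) is tight uniformly in x. In particular, φ(η_x(t) = 0) > 0.

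The number of cluster pieces meeting ∂Λ_n has mean O(n). These are the inputs of the Burton–Keane argument [16]. Almost surely there is at most one unbounded open cluster and at most one unbounded dual cluster.

### 2. Non-coexistence

We adapt Zhang's argument [17]. Suppose that both clusters exist with positive probability, and hence almost surely. Fix a small ϵ. Choose r so that Λ_r meets each of them with probability above 1−ϵ⁴.

In the rectangle 𝓡 = [−n,n]×[−T,T], let p_L and p_T be the probabilities that Λ_r is dual-connected to the left side and to the top side. By FKG and symmetry, (1−p_L)²(1−p_T)² ≤ ϵ⁴.

For fixed n, p_T → 0 as T → ∞. Indeed, φ dominates a finite chain in which open horizontal crossings of [−n,n] recur. For fixed T, p_L → 0 as n → ∞, because by mixing some even line has η ≡ 1 on [−T,T].

Both probabilities are continuous in T. So there are arbitrarily large n and T with p_L = p_T ≥ 1−ϵ. The same FKG bound for open paths shows that Λ_r is joined to each side of some opposite pair with probability at least 1−ϵ.

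By uniqueness, with probability tending to one, all open paths from Λ_r to ∂𝓡 are connected inside 𝓡. The same holds for dual paths. So with probability at least 1−4ϵ−o(1), 𝓡 has an open crossing in one direction and a dual crossing in the other. This is impossible, and Proposition 2 follows.

## Appendix C: Sharpness of the transition

### 1. A block inequality

**Lemma.** *Let μ be a strictly positive log-supermodular law on finitely many bits, partitioned into blocks. Let f be an increasing indicator, computed by an algorithm that reads one block at a time. If block B is read with probability q_B, then*

$$\operatorname{Var}f\le\sum_Bq_B\,[\mu(f\mid B\equiv1)-\mu(f)]. \tag{C1}$$

*Proof.* We use the coupling of Ref. [13]. Sample Z block by block in the order chosen by the algorithm, continued arbitrarily after its stopping time τ. At step s, draw the bits from their conditional laws by the quantile rule, using a vector R_s of independent uniform variables.

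Let R′_s be independent copies. Build Y^s in the same order, using R′ at steps up to s, R at steps s+1,…,τ, and R′ afterwards. Then f(Y⁰) = f(Z), while Y^τ is an independent copy of Z. So

$$2\operatorname{Var}f\le\sum_s\mathbb E\big[\,|f(Y^s)-f(Y^{s-1})|\,1_{s\le\tau}\big].$$

Condition on R₁,…,R_{s−1}. This fixes the event s ≤ τ and the block B read at step s. Both Y^{s−1} and Y^s then have law μ. Both lie below the sample Y⁺ obtained by setting B ≡ 1 at step s and continuing with the same uniform variables.

The conditional expectation of the difference is thus at most 2𝔼f(Y⁺) − 2μ(f). Finally, 𝔼f(Y⁺) ≤ μ(f | B ≡ 1), since conditioning on B ≡ 1 also raises the earlier blocks. ∎

### 2. Removing the time step

Take as bits the variables η and the indicators of unmarked updates. Their law is log-supermodular. It is strictly positive, since any pattern of η is realized with ξ = 1/2 on the odd links.

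A block consists of η_x and the marks on link x+1, during a unit time interval. The marks on the first link of the chain are assigned to its even neighbor. Let f be an increasing indicator depending on the open set. When η_x ≡ 1 in a block, its marks are ineffective and independent of everything else. So μ(f | B ≡ 1) = μ(f | η_x ≡ 1).

Write η₁, η₂, … for the successive values of η_x in the block. Telescoping gives

$$\mu(f\mid\eta_x\equiv1)-\mu(f)\le\frac1{\mu(\eta_x\equiv1)}\sum_j\mu\big[\operatorname{Cov}(f,\eta_j\mid\eta_1,\dots,\eta_{j-1})\big].$$

By the law of total covariance and positive association, dropping conditioning variables can only increase each term. For j ≥ 2 we keep only η_{j−1}.

Let p_{αβ} be the probability of (η_{j−1},η_j) = (α,β), and let f_{αβ} be the conditional mean of f. Since f_{αβ} is increasing in α and β,

$$\mu\big[\operatorname{Cov}(f,\eta_j\mid\eta_{j-1})\big]\le(p_{01}+p_{10})(f_{11}-f_{00}),$$

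$$\operatorname{Cov}(f,\eta_{j-1}+\eta_j)\ge2p_{00}\,p_{11}(f_{11}-f_{00}).$$

The jump rate is at most u, so p₀₁+p₁₀ = O(ε). Comparison with a chain of length four bounds p₁₁ and μ(η_x ≡ 1) from below. Comparison with φ bounds p₀₀ from below, by Appendix B. These bounds are uniform in the chain and for J in compact subsets of (0,∞).

A block starting at time t₀ thus satisfies, as ε → 0,

$$\mu(f\mid B\equiv1)-\mu(f)\le C\operatorname{Cov}(f,\eta_x(t_0))+C\int_{t_0}^{t_0+1}\operatorname{Cov}(f,\eta_x(t))\,dt .$$

Averaging over a uniform offset of the time grid turns the first term into an integral as well. Since W − Σ_x η_x is increasing,

$$\sum_{x\ {\rm even}}\int\operatorname{Cov}(f,\eta_x(t))\,dt\le\int\operatorname{Cov}(f,W(t))\,dt=-\partial_J\phi_I(f).$$

Suppose that a randomized algorithm reads each block with probability at most q, for every offset. Then Eq. (C1) gives

$$\operatorname{Var}f\le Cq\,|\partial_J\phi_I(f)|. \tag{C2}$$

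### 3. Exponential decay

Let f be the indicator of A_n(0), with n ≥ 20. Choose r uniformly in {9,…,n}, and explore the open clusters of ∂Λ_r inside Λ_n. This determines f.

A block centered at z is read only if Λ₈(z) meets ∂Λ_r or is connected to it. This has probability at most P_d, where d is the integer part of the distance from z to ∂Λ_r. Hence q ≤ CS_n/n, with S_n = Σ_{d<n} P_d.

Integrate Eq. (C2) and let I exhaust ℤ. Whenever P_n(J) ≤ 1/2, we obtain

$$P_n(J+s)\le P_n(J)\,e^{-c\,s\,n/S_n(J)}. \tag{C3}$$

For the dual event, explore dual clusters in the chain [−2n,2n] and apply Eq. (C2) to the complementary event. Proposition 1(b) bounds the reading probability by P*_{min(d,⌊n/4⌋)}. Since P*_d is nonincreasing in d, Eq. (C3) also holds for P*, with J−s in place of J+s.

We finish with Menshikov's iteration [18]. Fix s > 0, and suppose that P_{n_i}(J_i) ≤ 1/m_i for an integer m_i ≥ 2. With n_{i+1} = m_i n_i, we have S_{n_{i+1}}(J_i) ≤ 2n_i. Set

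$$J_{i+1}=J_i+\frac{2\log m_i}{c\,m_i},\qquad m_{i+1}=m_i^2 .$$

Then Eq. (C3) gives P_{n_{i+1}}(J_{i+1}) ≤ 1/m_{i+1}.

If P_n(J) → 0, we can start at J₀ = J with m₀ so large that the total shift is below s/3. Since n_i = n₀m_i/m₀, it follows that P_n(J+s/3) ≤ (n₀/n)^{1/2} for n ≥ n₀.

One more use of Eq. (C3) gives P_n(J+2s/3) ≤ Ce^{−c√n}, so S_n is bounded at that coupling. A last use gives exponential decay at J+s. The dual case is identical, and Proposition 3 follows.

## Appendix D: Bounds on the critical coupling

### 1. The free chain

Set u = 1 and λ = log(2/δ). For a large absolute constant K, let ℓ be the smallest even integer above Kλ/δ, and let T = Kλ⁵/δ. In this subsection J = 0.

Weyl's inequality for M = v+S gives s₂ ≥ δ. The geometric vectors with ratio −v at the two ends give s₁ ≤ v^{N/2}. The gap is 2s₁, and every other excitation costs at least δ. By Appendix A2, the gap in the C-even sector is at least δ.

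We next show that ⟨h_x²⟩ ≤ Cλ. Let χ be a one-particle unit vector with energies in [−s,s], where s ≥ δ. On each sublattice, the sequence χ_j+χ_{j+1} has norm at most s+δ, and χ vanishes beyond one end. Telescoping |χ_j|² gives |χ_j|² ≤ 4s. So the normalized eigenvectors obey Σ_{|E|≤s}|χ_E(j)|² ≤ 4s.

Let Π project on the sites up to x. Then ⟨h_x²⟩ = Σ_{E<0<E′}|⟨χ_E|Π|χ_{E′}⟩|². The commutator of Π with the hopping matrix gives

$$|\langle\chi_E|\Pi|\chi_{E'}\rangle|\le\frac{|\chi_E(x)\chi_{E'}(x+1)|+|\chi_E(x+1)\chi_{E'}(x)|}{|E|+E'} .$$

The levels ±s₁ contribute at most 2. Each dyadic range of max(|E|,E′) between δ and 2 contributes O(1). This proves the bound. A free-fermion particle number is a sum of independent Bernoulli variables, so also ⟨h_x⁴⟩ ≤ Cλ².

Now take N = 4ℓ, x = ℓ−1 and y = 3ℓ+1. With G the Fermi projection, Wick's theorem gives

$$\langle h_xh_y\rangle=\sum_{i\le x,\ j>y}|G_{ij}|^2 .$$

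The two singular vectors belonging to s₁ have a matrix element of G of modulus 1/2. Since s₂ ≥ δ, they lie within O(v^{ℓ/2}/δ) of the normalized geometric vectors truncated to i ≤ x and to j > y. So ⟨h_x h_y⟩ ≥ 1/8 for large K. Proposition 1(a) and the Cauchy–Schwarz inequality yield

$$p:=\langle\sigma_x\sigma_y\rangle=\phi_N(x\leftrightarrow y)\ge c/\lambda^2 .$$

### 2. Order at weak coupling

For an event B in a time slab, let 𝒦_B be the kernel of the evolution generated by H′ = H−E₀ across the slab, restricted to B. The probability of several events in disjoint slabs is at most the product of the norms of their kernels. We first bound two such norms at J = 0.

*Horizontal crossings.* In the chain of length 4ℓ, let B be the event that [x,y]×[0,T] has no open horizontal crossing. Then it has a dual vertical crossing. Flip the signs to the right of the leftmost one, within the slab. This preserves the weight and reverses σ_xσ_y at all times.

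So either the path or its image lies in D = {∫σ_xσ_y dt ≤ 0}. The flip acts on each end of the slab by one of at most N partial isometries. Therefore ‖𝒦_B‖ ≤ (1+N²)‖𝒦_D‖.

For β > 0, 𝒦_D is bounded entrywise by exp[−T(H′+βσ_xσ_y)]. The ground state of H′+βσ_xσ_y is even. If its component orthogonal to ψ has norm w, its energy is at least βp − 2βw + (δ−2β)w². For β = δp/4 this is at least δp²/8. Hence

$$\|\mathcal K_B\|\le(1+16\ell^2)\,e^{-\delta p^2T/8}. \tag{D1}$$

*Vertical crossings.* In the chain of length ℓ, let B′ be any C-invariant event in a slab of duration 2T. The padded kernel e^{−TH′}𝒦_{B′}e^{−TH′} is nonnegative and commutes with C, so its norm is attained on even vectors. That norm is therefore at most φ_ℓ(B′) + 2e^{−δT}.

Apply this first to the event of an open vertical crossing. A long crossing crosses every slab, so Proposition 1(c) shows that the norm is at least e^{−4Tγ_ℓ}. Thus the crossing fails with probability at most 4Tγ_ℓ + 2e^{−δT}. Applying the bound again, the padded kernel for failure has norm at most

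$$8Te^{-\delta\ell/2}+4e^{-\delta T}. \tag{D2}$$

For any ϵ > 0, both (D1) and (D2) are below ϵ once K is large, uniformly in δ.

*Turning on J.* Since W ≥ 0, each kernel grows entrywise by at most the factor e^{4T[E₀(J)−E₀(0)]}. The variational principle gives E₀(J)−E₀(0) ≤ CJℓλ. The norms therefore stay below 2ϵ when J ≤ c₀δ²/λ⁷.

Call a cell (i,j) ∈ ℤ² good if two open crossings occur:

- a vertical crossing of [iℓ,(i+1)ℓ]×[jT,(j+2)T];
- a horizontal crossing of [iℓ−1,(i+2)ℓ+1]×[jT,(j+1)T].

The crossings of adjacent good cells are connected.

Among any r cells, at least r/16 agree in both indices modulo 4. If they are all bad, at least half of them fail in the same way. These failures are decreasing events, located in non-overlapping chains or disjoint padded slabs. By Proposition 1(b) and the norm bounds, r given cells are all bad with probability at most (8ϵ)^{r/32}.

For small ϵ, the Peierls argument gives an infinite path of good cells with positive probability. This proves the first half of Proposition 4.

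### 3. Disorder at strong coupling

The factor 2^k in Eq. (A1) is decreasing. So φ_N is dominated by the law in which ξ has weight ν and the marks are independent and Poisson.

Decompose ξ into *sticks*. A stick of level j ≥ 1 is a maximal time interval on which ξ_x exceeds its minimum by at least j. Each stick has two jumps. An even stick costs at least J per unit time, and an odd stick lies inside even sticks of the same level on both sides. Sharing each even cost among three links, a stick of length s has weight at most u²e^{−Js/3}.

Group the sticks into components, joining those that overlap in time and differ by at most one in link and in level. Deleting a component leaves an admissible path. So the density of any given set of components is at most the product of their stick weights.

An open path from (1,0) to (N−1,0) yields a sequence of distinct components, joined by disjoint unmarked intervals of odd lines. These components are spanned by a tree rooted at (1,0), with at least N/2−1 sticks. Adjacent sticks in the tree differ by at most two in link and one in level. Each tree edge carries a factor at most 2e^{−vτ}, where τ is the time gap between its sticks.

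Give every stick an extra factor 2. Let F(s) be the total weight of the trees growing from a stick of length s. Then F(s) ≤ e^{1+Js/6}, by induction on the depth, because

$$\log F(s)\le Cu^2\int_0^\infty\Big(s+s'+\frac2v\Big)\,e^{-Js'/3}\,e^{1+Js'/6}\,ds'\le1+\frac{Js}6$$

whenever J ≥ C₀u²/v and v < u. Treating the root as a stick of length zero, we obtain

$$\phi_N(1\leftrightarrow N-1)\le e\,2^{1-N/2}.$$

This completes the proof of Proposition 4.
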